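\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\begin{center}
{\LARGE A Weyl group criterion for cohomological components\\[4pt] and their saturation factors}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G/B\hookrightarrow\wt G/\wt B$ be an embedding of flag manifolds induced by an embedding of semisimple complex Lie groups. Tsanov proved that the pullback on the cohomology of a line bundle is nonzero exactly when two conditions hold. The first concerns a pair of Weyl group elements. The second concerns the decomposition of the $G$-module generated by an extreme weight vector.

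We show, for every embedding, that the second condition can be replaced by the nonvanishing of a finite sum over the stabilizer of a weight in the Weyl group $W$ of $G$. In particular, it is automatic when the target has strictly dominant highest weight. This gives a closed description of the cohomological pairs of dominant weights and shows that $|W|$ is a saturation factor for them, whatever $\wt G$ is. For compatible Borel subgroups we find the optimal uniform saturation factor: it is the exponent of $W$.
\end{abstract}

\section*{Introduction}

By the Borel--Weil--Bott theorem, restricting the cohomology of a line bundle from one flag manifold to another produces a homomorphism between irreducible modules of two different groups. When this homomorphism is nonzero, it constructs a component in a branching law. The purpose of this paper is to decide when that happens by a computation in the Weyl group, without decomposing any module.

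We follow the setting of \cite{Ts}. Let $\iota:\mk g\hookrightarrow\wt{\mk g}$ be an inclusion of semisimple complex Lie algebras and $G\to\wt G$ the homomorphism of simply connected groups. Fix nested Borel subgroups $B,\wt B$ and nested maximal compact subgroups $K,\wt K$. Let $H,\wt H$ be the complexifications of $K\cap B$ and $\wt K\cap\wt B$. The triangular decompositions are then nested: $\mk h\subset\wt{\mk h}$, $\mk n\subset\wt{\mk n}$ and $\mk n^-\subset\wt{\mk n}^-$. We write $\Delta$, $W$, $\mc P^+$ for the roots, the Weyl group and the dominant weights of $G$, and $V(\mu)$ for the irreducible module of highest weight $\mu$. Put $w\cdot\lambda=w(\lambda+\rho)-\rho$ and $\Phi_w=\Delta^+\cap w^{-1}\Delta^-$. The root vectors $e_\alpha$ define coordinates on $\mk n$, and $e^*_{-\Phi}\in\Lambda\mk n^*$ is the wedge product of the coordinates indexed by $\Phi\subset\Delta^+$. Objects attached to $\wt G$ carry a tilde.

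Let $\varphi:G/B\hookrightarrow\wt G/\wt B$ be the resulting embedding, and $\varphi_o^*:\Lambda\wt{\mk n}^*\to\Lambda\mk n^*$ the restriction of forms. For a weight $\wt\lambda$ with restriction $\lambda=\iota^*\wt\lambda$ we have the pullback
$$
\pi^{\wt\lambda}:H^\bullet(\wt G/\wt B,\wt{\mc O}(\wt\lambda))\longrightarrow H^\bullet(G/B,\mc O(\lambda)).
$$
We assume that both sides are nonzero. Then $\mu=w\cdot\lambda$ and $\wt\mu=\wt w\cdot\wt\lambda$ are dominant for unique $w,\wt w$, and $\pi^{\wt\lambda}$ is a $G$-map $\wt V(\wt\mu)^*\to V(\mu)^*$. If it is nonzero, the image of its dual is called a \emph{cohomological component} of $\wt V(\wt\mu)$, and $(\mu,\wt\mu)$ is a \emph{cohomological pair}. Let $\mc C$ be the set of such pairs. Finally, let $\wt v\in\wt V(\wt\mu)$ be a nonzero vector of the extreme weight $\wt w^{-1}\wt\mu$.

\begin{theorem}[Tsanov, {\cite[Theorem 2.2]{Ts}}]\label{Tsanov}
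We have $\pi^{\wt\lambda}\ne0$ if and only if

{\rm (i)} $\varphi_o^*(\wt e^{\,*}_{-\Phi_{\wt w}})$ is a nonzero multiple of $e^*_{-\Phi_w}$, and

{\rm (ii)} $V(\mu)$ occurs in the $G$-module generated by $\wt v$.
\end{theorem}

Call $(w,\wt w)$ \emph{admissible} if it satisfies (i). For an admissible pair the shifts by $\rho$ and $\wt\rho$ cancel, so the possible pairs of highest weights form the monoid
$$
\mc D_{w,\wt w}=\{(\mu,\wt\mu)\in\mc P^+\times\wt{\mc P}^+ : \iota^*(\wt w^{-1}\wt\mu)=w^{-1}\mu\}.
$$
Let $\mc C_{w,\wt w}\subset\mc D_{w,\wt w}$ be the subset where $\pi^{\wt w^{-1}\cdot\wt\mu}\ne0$. Then $\mc C$ is the union of the sets $\mc C_{w,\wt w}$. Tsanov showed that $k\mc D_{w,\wt w}\subset\mc C_{w,\wt w}$ for some $k$ depending on $\varphi,w,\wt w$ \cite[Lemma 2.9]{Ts}. He left open the description of $\mc C$ (his Problem III) and asked for the least such \emph{saturation factor} $k$ \cite[Remark 2.4]{Ts}.

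The difficulty lies in (ii), which is itself a branching problem. It is known to follow from (i) in certain cases. For diagonal embeddings this is the theorem of Dimitrov and Roth \cite{DR}, who introduced cohomological components. It also follows from (i) for regular subalgebras, and when the closure of $G\wt w^{-1}\wt B/\wt B$ is multiplicity free \cite[Theorem 3.3, Corollary 2.6]{Ts}. The last result rests on work of Montagard, Pasquier and Ressayre \cite{MPR}. The implication fails already for the principal $\mk{sl}_2$ in $\mk{sl}_3$.

Our first result says that the Weyl group accounts for every failure. Put $\nu=w^{-1}\mu$ and let $W_\nu$ be its stabilizer in $W$. This is the Weyl group of the semisimple subgroup of $G$ whose roots are the roots orthogonal to $\nu$. For $u\in W_\nu$ we take a representative $\dot u$ in that subgroup.

\begin{main}\label{A}
For every embedding $\varphi$, we have $\pi^{\wt\lambda}\ne0$ if and only if {\rm (i)} holds and
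\begin{equation}\label{sum}
\sum_{u\in W_\nu}\dot u\,\wt v\ne0 .
\end{equation}
In particular, if $\mu$ is strictly dominant, then $\pi^{\wt\lambda}\ne0$ if and only if {\rm (i)} holds.
\end{main}

It follows that $\mc C_{w,\wt w}$ is the complement in $\mc D_{w,\wt w}$ of the zeros of one explicit exponential sum with at most $|W|$ terms (Corollary \ref{closed}). This answers Problem III. To state the result on saturation we need a definition.

\begin{df}
The embedding $\varphi$ is \emph{compatible} if there is a one-parameter subgroup $\tau$ of $H$ such that $\langle\iota^*\wt\alpha,\tau\rangle>0$ for all $\wt\alpha\in\wt\Delta^+$ with $\iota^*\wt\alpha\ne0$.
\end{df}

Every inclusion $\iota$ admits compatible embeddings: take $\wt B$ inside the parabolic subgroup defined by a generic dominant $\tau$. Let $k_G$ be the exponent of $W$, that is, the least common multiple of the orders of its elements. It is also the least common multiple of the degrees of the basic invariants. For example $k_{SL_n}={\rm lcm}(1,\dots,n)$ and $k_{E_8}=2520$.

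\begin{main}\label{B}
{\rm (a)} For every embedding and every admissible pair, $|W|\,\mc D_{w,\wt w}\subset\mc C_{w,\wt w}$.

{\rm (b)} If $\varphi$ is compatible, or if $\mk h$ contains a regular element of $\wt{\mk g}$, then $k_G\,\mc D_{w,\wt w}\subset\mc C_{w,\wt w}$ for every admissible pair.

{\rm (c)} The factor $k_G$ is optimal for every $G$. If $k\mc D_{w,\wt w}\subset\mc C$ for all compatible embeddings of $G/B$ and all admissible pairs, then $k_G$ divides $k$.
\end{main}

For the embeddings not covered by (b), we prove that every multiple of $k_G$ which is at least $|W|-1$ is a saturation factor. We do not know whether $k_G$ itself always is.

The proof of Theorem \ref{A} uses the map $G\times_{B^-}S\to Y$ attached to a Schubert variety $S$ in a flag manifold $Y$. This map is familiar from \cite{BK,DR,Re}. When it is birational it yields the reduction rules for multiplicities of Roth \cite{Ro} and Ressayre \cite{Re}. For diagonal embeddings and complete flags, Francone and Ressayre \cite{FR} proved that (i) forces birationality. For general embeddings the map need not be birational. We produce an invariant by summing over the components of its fibres, and we evaluate this sum at torus fixed points. The proof of Theorem \ref{B}(b) combines a restriction theorem in the manner of Chevalley and Luna--Richardson \cite{LR} with Panyushev's method \cite{Pa} of deducing generation by reflections from simple connectedness.

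Section 1 collects background and restates (ii) in terms of invariants. Section 2 contains the results valid for all embeddings, namely Theorems \ref{A} and \ref{B}(a). Section 3 treats compatible embeddings. Section 4 recovers the theorem of Dimitrov and Roth and constructs the examples that prove Theorem \ref{B}(c).

\section{Preliminaries}

\subsection{Flag manifolds}

A flag manifold is a projective variety $Y$ homogeneous under a connected reductive group. We use the following standard facts.

\medskip
\noindent(F1) ${\rm Pic}(Y)$ has a basis of \emph{fundamental} line bundles, which is permuted by ${\rm Aut}(Y)$. Each is the pullback of the ample generator from a flag manifold of Picard number one. An effective line bundle is a product of fundamental ones and defines a morphism onto a flag manifold $Y'$. The fundamental bundles occurring in the product come from those of $Y'$. The others restrict to the distinct fundamental bundles of any fibre.

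\medskip
\noindent(F2) An ample bundle $L$ embeds $Y$ in $\PP(H^0(Y,L)^*)$ as a projectively normal variety cut out by quadrics. We denote the affine cone by $Y_a$. If $L$ generates ${\rm Pic}(Y)$, then $\CC[Y_a]$ is factorial and $Y_a\setminus\{0\}$ is simply connected.

\medskip
\noindent(F3) If a torus acts on $Y$, each connected component $F$ of its fixed locus is a flag manifold of the centralizer of the torus in ${\rm Aut}^\circ(Y)$. For globally generated $L$, the restriction $H^0(Y,L)\to H^0(F,L)$ is surjective, since it is nonzero and its target is irreducible.

\subsection{From cohomology to invariants}\label{setup}

Fix an admissible pair and $(\mu,\wt\mu)\in\mc D_{w,\wt w}$. Put
$$
\wh G=G\times\wt G,\qquad \wh B^-=B^-\times\wt B^-,\qquad E=V(\mu)^*\otimes\wt V(\wt\mu),\qquad v=\xi\otimes\wt v,
$$
where $\xi\in V(\mu)^*$ has the extreme weight $-\nu$. We let $G$ act diagonally. Give $E$ a $K\times\wt K$-invariant Hermitian form, linear in the first variable, with $\|v\|=1$. Let $Y\subset\PP(E)$ be the closed $\wh G$-orbit and $L=\mc O_Y(1)$, so that $H^0(Y,L)=E^*$. Since $v$ is an extreme weight vector for $\wh G$, the point $x=[v]$ lies on $Y$.

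By the definition of $\mc D_{w,\wt w}$, the vector $v$ belongs to $E^H$, and $W$ acts unitarily on this space. Let $F$ be the connected component of $Y^H$ through $x$, and let $\Gamma\subset W$ be the stabilizer of $F$. Set
$$
p=\langle\,\cdot\,,v\rangle\in E^*,\qquad c(u)=\langle uv,v\rangle\quad(u\in W).
$$

\begin{lemma}\label{basic}
{\rm (a)} Condition {\rm (ii)} holds if and only if $f(v)\ne0$ for some $f\in(E^*)^G$.

{\rm (b)} $T_xY=\mk n\cdot x+\wh{\mk b}^-\cdot x$.

{\rm (c)} The section $p$ vanishes on $Y^H\setminus F$. The function $c$ vanishes outside $\Gamma\cap W_\nu$.
\end{lemma}

\begin{proof}
(a) An invariant $f$ corresponds to a $G$-map $\psi:\wt V(\wt\mu)\to V(\mu)$, and $f(v)=\xi(\psi\wt v)$. The vector $\psi\wt v$ lies in the one-dimensional weight space $V(\mu)^\nu$, on which $\xi$ is nonzero. So $f(v)\ne0$ exactly when $\psi\wt v\ne0$. By complete reducibility, such a $\psi$ exists exactly when (ii) holds.

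(b) A positive root vector of $\wh{\mk g}$ kills $v$ unless its root belongs to $\wh\Phi=(\Delta^+\setminus\Phi_w)\sqcup\Phi_{\wt w}$. It is therefore enough to show that the diagonal copy of $\mk n$ projects onto $\bigoplus_{\beta\in\wh\Phi}\wh{\mk g}^\beta$. The top form of this space pulls back to
$e^*_{-(\Delta^+\setminus\Phi_w)}\wedge\varphi_o^*(\wt e^{\,*}_{-\Phi_{\wt w}})$, which is nonzero by (i).

(c) The set $\{p\ne0\}\subset Y$ is the open cell centred at $x$. It is $H$-equivariantly a vector space with linear action. Its fixed locus is thus connected and lies in $F$. This proves the first claim and shows that $c$ vanishes outside $\Gamma$. If $u\notin W_\nu$, a representative of $u$ moves $\xi$ to an orthogonal weight space, so $c(u)=0$.
\end{proof}

For any subgroup $W'\subset W$ and any $k\ge1$ we have
\begin{equation}\label{norm}
\Big\|\sum_{u\in W'}(uv)^{\otimes k}\Big\|^2=|W'|\sum_{u\in W'}c(u)^k .
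\end{equation}
By Lemma \ref{basic}(c), the sum on the right is the same for $W'=W$, $W'=W_\nu$ and $W'=\Gamma$.

\section{Nonvanishing and saturation: general results}

\subsection{A trace formula}

We keep the notation of Section \ref{setup}.

\begin{prop}\label{trace}
There is a $G$-invariant linear form $f$ on $E$ with $f(v)=\sum_{u\in W}c(u)$.
\end{prop}

\begin{proof}
\emph{Step 1: the incidence variety.} Let $S$ be the closure of $S^\circ=\wh B^-x$ in $Y$. Consider the irreducible projective variety $Z=G\times_{B^-}S$ and the $G$-map
$$
\eta:Z\longrightarrow Y,\qquad [g,s]\longmapsto gs .
$$
Call a point of $Z$ \emph{good} if $Z$ is smooth and $\eta$ is a submersion there. Good points form a $G$-stable open set. By Lemma \ref{basic}(b) the point $[1,x]$ is good, so $\eta$ is surjective.

The cone over $S$ spans the $\wh B^-$-module generated by $v$. This module is the sum of $\CC v$ and of weight vectors for $H\times\wt H$ of lower weights, which are orthogonal to $v$. As $H$ fixes $v$, the restriction of $p$ to this module is $B^-$-invariant. Hence there is a $G$-invariant section $\sigma$ of $\eta^*L$ defined by
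$$
\sigma([g,s])(\mathbf y)=p(g^{-1}\mathbf y),
$$
where $\mathbf y\in E$ is a vector on the line $y=gs$. For fixed $\mathbf y$ this is a regular function on the projective fibre $\eta^{-1}(y)$. It therefore has a constant value $\sigma(Q)(\mathbf y)$ on each connected component $Q$ of the fibre.

\emph{Step 2: the invariant.} Let $Z\to Z'\to Y$ be the Stein factorization of $\eta$. The points of $Z'$ are the connected components of the fibres, and $\sigma$ descends to $Z'$. Since $Z'$ is irreducible, there is a dense Zariski open set $Y_0\subset Y$ over which $Z'$ is an unramified covering, of degree $d$ say, and over which all components of fibres have the same topological Euler characteristic $\chi$. For $y\in Y_0$ put
$$
f(\mathbf y)=\chi\sum_{Q\subset\eta^{-1}(y)}\sigma(Q)(\mathbf y).
$$
This is a holomorphic section of $L$ over $Y_0$. Since $G=KB^-$, we may compute $\sigma$ with $g\in K$, which gives $|f(\mathbf y)|\le d\,|\chi|\,\|\mathbf y\|$. By the Riemann extension theorem $f$ extends to an element of $H^0(Y,L)=E^*$. It is $G$-invariant by continuity.

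Now let $y\in Y$ be arbitrary and approach it by a sequence in $Y_0$. After passing to a subsequence, the $d$ points of $Z'$ above it converge to components $Q_1,\dots,Q_d$ of $\eta^{-1}(y)$, and
\begin{equation}\label{limit}
f(\mathbf y)=\chi\sum_{j=1}^d\sigma(Q_j)(\mathbf y).
\end{equation}
Suppose a component $Q$ of $\eta^{-1}(y)$ consists of good points. By Ehresmann's theorem, a neighbourhood of $Q$ is a trivial differentiable fibre bundle over a ball around $y$. So $Q$ occurs exactly once among the $Q_j$, and its Euler characteristic is $\chi$.

\emph{Step 3: evaluation on $F$.} By Lemma \ref{basic}(b), $T_xY/T_xS^\circ$ is a quotient of $\mk n$ and has no zero weight for $H$. Thus the smooth variety $(S^\circ)^H$ has the same tangent space at $x$ as $F$, and it contains a neighbourhood of $x$ in $F$. Choose a Zariski open neighbourhood $F^\circ\subset F\cap S^\circ$ of $x$ such that $[1,y]$ is good for all $y\in F^\circ$.

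Let $y$ belong to the dense subset $\bigcap_{u\in\Gamma}uF^\circ$ of $F$. Note that $\mathbf y\in E^H$, because $F$ is connected. The torus $H$ acts on $\eta^{-1}(y)$ and preserves each component. Since the fibre embeds in $G/B^-$, its fixed points are
$$
z_u=[\dot u,\dot u^{-1}y],\qquad u\in W,\quad u^{-1}y\in S,
$$
where $\dot u$ is any representative of $u$. We have $\sigma(z_u)(\mathbf y)=p(u^{-1}\mathbf y)$. If $u\in\Gamma$, then $u^{-1}y\in F^\circ$, so $z_u$ is defined and good. If $u\notin\Gamma$, then $p(u^{-1}\mathbf y)=0$ by Lemma \ref{basic}(c).

Let $Q$ be a component with $\sigma(Q)\ne0$. All its fixed points are then of the form $z_u$ with $u\in\Gamma$, hence good. The points of $Q$ that are not good form a closed $H$-stable set without fixed points. By Borel's fixed point theorem this set is empty. Therefore $Q$ occurs exactly once in (\ref{limit}), and $\chi$ equals its Euler characteristic, which is the number of its $H$-fixed points. The contribution of $Q$ to (\ref{limit}) is thus the sum of $\sigma(z_u)(\mathbf y)$ over the points $z_u\in Q$. The same is trivially true when $\sigma(Q)=0$. Summing over all components gives
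$$
f(\mathbf y)=\sum_{u\in\Gamma}p(u^{-1}\mathbf y)=\sum_{u\in W}p(u\mathbf y).
$$
By continuity this holds over all of $F$, and in particular for $\mathbf y=v$.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{Tsanov} we may assume (i), and we must show that (ii) is equivalent to (\ref{sum}). For $u\in W_\nu$ the chosen representative $\dot u$ fixes $\xi$, so
$$
\sum_{u\in W_\nu}uv=\xi\otimes\sum_{u\in W_\nu}\dot u\,\wt v .
$$
By (\ref{norm}), condition (\ref{sum}) is equivalent to $\sum_{u\in W}c(u)\ne0$, and also to $\sum_{u\in W}uv\ne0$.

If (ii) holds, Lemma \ref{basic}(a) gives an invariant form $f$ with $f(v)\ne0$. Then $f(\sum_Wuv)=|W|f(v)\ne0$, so (\ref{sum}) holds. Conversely, if (\ref{sum}) holds, the invariant form of Proposition \ref{trace} is nonzero at $v$, and this gives (ii). If $\mu$ is strictly dominant, then $W_\nu$ is trivial and (\ref{sum}) is automatic.
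\end{proof}

\begin{rem}
Conditions (ii) and (\ref{sum}) are not equivalent in the absence of (i). Let $G=SL_2$ act on binary quartics in $s,t$, and let $\wt G=SL_5$. The vector $s^2t^2$ is extreme for $\wt G$, has weight zero for $G$ and is fixed by $W$. Yet there is no nonzero invariant quartic.
\end{rem}

\subsection{The set of cohomological pairs}

Fix an admissible pair and, for each $u\in W$, a representative $n_u\in K$. Let $\omega_i$ and $\wt\omega_j$ be the fundamental weights. Choose unit vectors $\xi_i\in V(\omega_i)^*$ of weight $-w^{-1}\omega_i$ and $\wt v_j\in\wt V(\wt\omega_j)$ of weight $\wt w^{-1}\wt\omega_j$, and put
$$
a_i(u)=\langle n_u\xi_i,\xi_i\rangle,\qquad b_j(u)=\langle n_u\wt v_j,\wt v_j\rangle .
$$
For $\wt G=SL_N$, the numbers $b_j(u)$ are principal minors of the matrix of $n_u$.

\begin{coro}\label{closed}
A pair $(\sum m_i\omega_i,\sum\wt m_j\wt\omega_j)\in\mc D_{w,\wt w}$ belongs to $\mc C_{w,\wt w}$ if and only if
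$$
\sum_{u\in W}\ \prod_i a_i(u)^{m_i}\prod_j b_j(u)^{\wt m_j}\ne0 ,
$$
where $0^0=1$. In particular, $(k\mu,k\wt\mu)\in\mc C_{w,\wt w}$ if and only if $\sum_{u\in W}c(u)^k\ne0$, where $c$ is the function attached to $(\mu,\wt\mu)\in\mc D_{w,\wt w}$.
\end{coro}

\begin{proof}
Realize $E$ as the Cartan component of a tensor product of fundamental modules. Then $v$ is the corresponding product of the vectors $\xi_i$ and $\wt v_j$, so the term indexed by $u$ is $c(u)$. Apply Theorem \ref{A} and (\ref{norm}).
\end{proof}

For $(\mu,\wt\mu)\in\mc D_{w,\wt w}$, let $n$ be the number of lines in the $W_\nu$-orbit of $\CC v$. The stabilizer of $\CC v$ in $W_\nu$ acts on this line by a character, whose order we denote by $m$. Thus $n\le|W_\nu|$ and $m$ divides $k_G$.

\begin{coro}\label{ray}
Let $k$ be a positive integer.

{\rm (a)} If $(k\mu,k\wt\mu)\in\mc C_{w,\wt w}$, then $m$ divides $k$.

{\rm (b)} The converse holds if $k\ge n-1$.

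{\rm (c)} The converse holds for all $k$ if $\mk h$ contains a regular element of $\wt{\mk g}$.
\end{coro}

\begin{proof}
We must decide whether $\sum_{u\in W_\nu}(uv)^{\otimes k}$ vanishes. Summing first over the stabilizer of $\CC v$, we get zero unless $m$ divides $k$. If $m$ divides $k$, we get a positive multiple of $v_1^{\otimes k}+\dots+v_n^{\otimes k}$, with pairwise nonproportional vectors $v_i$.

If $k\ge n-1$, some product of $k$ linear forms vanishes at $v_2,\dots,v_n$ but not at $v_1$, so the sum is nonzero. In case (c), $\wt H$ is the centralizer of $H$ in $\wt G$, so the normalizer of $H$ normalizes $\wt H$. The $v_i$ are then extreme weight vectors of distinct weights, and their $k$-th powers are linearly independent.
\end{proof}

By (b), every multiple of $k_G$ that is at least $|W|-1$ is a saturation factor. This proves Theorem \ref{B}(a). Part (c) proves Theorem \ref{B}(b) when $\mk h$ contains a regular element of $\wt{\mk g}$.

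\section{Compatible embeddings}

In this section we allow a more general situation. Let $G$ be a simply connected semisimple group acting on a flag manifold $Y$, so that every line bundle has a unique $G$-linearization. Let $F$ be a connected component of $Y^H$ and $\Gamma$ its stabilizer in $W$. The weights of $H$ on $T_yY$ do not depend on $y\in F$. For a one-parameter subgroup $\tau$ of $H$, let $T_y^+\subset T_yY$ be the sum of the weight spaces on which $\tau$ is positive.

\medskip
\noindent{\bf Property (P)}: {\it There are $\tau$ and $y\in F$ such that $\tau$ is orthogonal to no nonzero weight of $T_yY$, and $T_y^+\subset\mk g\cdot y$.}
\medskip

If $\varphi$ is compatible, the component $F$ of Section \ref{setup} has property (P). Indeed, the subgroup $\tau$ in the definition of compatibility is positive on $\mk n$, nonpositive on $\wh{\mk b}^-$, and orthogonal to no nonzero $H$-weight of $\wh{\mk g}$. Lemma \ref{basic}(b) then gives $T_x^+=\mk n\cdot x$.

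\subsection{A restriction theorem}

\begin{prop}\label{restr}
Suppose that $F$ has property {\rm (P)}, that $L$ is ample, and that $H$ acts trivially on $L|_F$. Then restriction is an isomorphism $\CC[Y_a]^G\to\CC[F_a]^\Gamma$.
\end{prop}

\begin{proof}
By (P), $F$ is also a component of the fixed locus of $\tau$. Let $F^-$ be the Bia\l ynicki-Birula stratum of points $z$ with $\lim_{t\to\infty}\tau(t)z\in F$. Its tangent space at $y$ is complementary to $T_y^+$. So (P) implies that $GF^-$ is dense in $Y$. If $\mathbf z\in Y_a$ lies over a point of $F^-$, its component of highest $\tau$-weight lies in $F_a$ and has weight zero. Hence $\tau(t)\mathbf z$ converges to a point of $F_a$. It follows that an invariant vanishing on $F_a$ is zero. Thus the morphism $F_a/\Gamma\to Y_a/\!/G$ is dominant.

A vector fixed by $H$ has a closed $G$-orbit. Indeed its $B$-orbit is the orbit of a unipotent group, hence closed, and $G/B$ is complete; see \cite[Lemma 1]{MPR}, where the argument is credited to Kostant. So $F_a$ meets the null cone only at $0$, and our morphism of cones is finite.

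Two nonzero vectors of $F_a$ with the same image are $G$-conjugate, their orbits being closed. By the conjugacy of maximal tori in the stabilizer, they are conjugate under an element of $W$. This element preserves $F$, so it lies in $\Gamma$. The morphism is therefore finite and bijective. As $Y_a/\!/G$ is normal, it is an isomorphism.
\end{proof}

\begin{coro}
Let $\varphi$ be compatible, $(w,\wt w)$ admissible and $(\mu,\wt\mu)\in\mc D_{w,\wt w}$. In the notation of Section \ref{setup}, the multiplicity of $V(\mu)$ in $\wt V(\wt\mu)$ equals $\dim H^0(F,L)^\Gamma$.
\end{coro}

\begin{proof}
Take the part of degree one in Proposition \ref{restr} and use (F3).
\end{proof}

\subsection{Reflection groups on flag manifolds}

By a \emph{reflection} of an irreducible variety we mean a nontrivial automorphism of finite order which fixes a prime divisor pointwise.

\begin{lemma}\label{generated}
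In the situation of Proposition \ref{restr}, suppose that $L$ generates ${\rm Pic}(Y)$ and that $\dim F\ge1$. Then $\Gamma$ permutes the fundamental line bundles of $F$ transitively, and its image in ${\rm Aut}(F)$ is generated by reflections.
\end{lemma}

\begin{proof}
The ring $R=\CC[Y_a]$ is factorial by (F2). Since $G$ is connected and has no characters, the prime factors of an invariant are invariant, and every $G$-stable hypersurface is defined by an invariant. Hence $R^G=\CC[F_a]^\Gamma$ is factorial, with fraction field $\CC(Y_a)^G$. Let $q:Y_a\to F_a/\Gamma$ be the quotient map, which is surjective. It maps a $G$-stable hypersurface onto a hypersurface. So the preimage of a closed set of codimension at least two has codimension at least two.

Let $D\subset F$ be a prime divisor whose class is fundamental. The image of its cone in $F_a/\Gamma$ is defined by a homogeneous invariant. The divisor of this invariant on $F$ is ample, and it is a positive rational multiple of $\sum_{u\in\Gamma}uD$. So every fundamental class is the class of some $uD$.

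For the second claim we follow \cite{Pa}. Replace $\Gamma$ by its image in ${\rm Aut}(F_a)$, and let $\Gamma_1$ be the normal subgroup generated by the reflections of $F_a$. The map $F_a/\Gamma_1\to F_a/\Gamma$ is an unramified covering outside a closed set $\Sigma$ of codimension at least two, which we take to contain the vertex. By (F2) and the first paragraph, $Y_a\setminus q^{-1}(\Sigma)$ is simply connected. On this open set $q$ therefore lifts to a morphism to $F_a/\Gamma_1$. The lift is dominant, and it is $G$-invariant because $G$ is connected. It embeds $\CC(F_a)^{\Gamma_1}$ in $\CC(Y_a)^G=\CC(F_a)^\Gamma$, over the latter field. Hence $\Gamma_1=\Gamma$. Finally, since $\dim F\ge1$, a reflection of $F_a$ belonging to $\Gamma$ induces a reflection of $F$.
\end{proof}

The first step of the next proof is a geometric version of a known fact about irreducible Lie algebras normalized by a pseudoreflection; compare \cite[Chapter 1]{Ka}.

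\begin{lemma}\label{toric}
Let $\Gamma\ne1$ be a finite group of automorphisms of a flag manifold $F$. Suppose that $\Gamma$ is generated by reflections and permutes the fundamental line bundles transitively. Then $F/\Gamma$ is a toric variety.
\end{lemma}

\begin{proof}
\emph{Step 1: $F$ is a projective space, a quadric, or a power of $\PP^1$.} Let $s$ be a reflection fixing the prime divisor $D$, which is smooth as a component of the fixed locus. Put $U=H^0(F,\mc O(D))^*$ and let $F'\subset\PP(U)$ be the image of $F$. On $H^0(F,\mc O(D))\subset\CC(F)$ the element $s$ fixes the constants. It acts on the quotient by a scalar different from $1$, because the quotient embeds in the sections of the normal bundle of $D$. So $U=\CC a\oplus U_0$, and these are the two eigenspaces of $s$.

The Lie algebra $\mk l$ of ${\rm Aut}^\circ(F)$ acts irreducibly on $U$ and is normalized by $s$. Its image is therefore a sum $\mk l_0\oplus\mk l_1$ of a block diagonal part and an off-diagonal part. The subspace $\CC a+\mk l_1a$ is $\mk l$-stable, so it equals $U$. Thus $[a]$ has an open orbit in $\PP(U)$. Fix $z\in F'$. For general $g\in{\rm Aut}^\circ(F)$, the point $gsg^{-1}z$ is a second point of $F'$ on the line joining $z$ and $g[a]$. A general line through $z$ thus meets $F'$ again, so $F'$ has codimension at most one. By (F2), $F'$ is $\PP(U)$ or a smooth quadric.

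The divisor $D$ is a union of fibres of $F\to F'$, and $s$ is the identity on them. By (F1), $s$ fixes each fundamental bundle that does not come from $F'$. So $s$ acts trivially on ${\rm Pic}(F)$ unless $F'\cong\PP^1\times\PP^1$. If $F$ has Picard number one, then $F=F'$. Otherwise, by transitivity, some reflection acts nontrivially on ${\rm Pic}(F)$. Then one fundamental bundle, and hence every one, maps $F$ onto $\PP^1$. In that case $F\cong(\PP^1)^r$ with $r\ge2$.

\emph{Step 2: projective spaces and quadrics.} A reflection of a projective space $\PP(U)$ lifts to a pseudoreflection of $U$ of finite order. A reflection of a smooth quadric of dimension at least three in $\PP(U)$ lifts to an orthogonal reflection. The lifts generate a finite group $\Gamma'$, since both its image in $PGL(U)$ and its group of determinants are finite. By the Chevalley--Shephard--Todd theorem, $\CC[U]^{\Gamma'}$ is a polynomial ring. In the case of a quadric, the quadratic form is not a polynomial in the linear invariants, because it is nondegenerate and $\Gamma'\ne1$. It can thus be taken as one of the basic invariants. In both cases $F/\Gamma$ is a weighted projective space. The same argument applies to a quadric surface if $\Gamma$ is generated by orthogonal reflections.

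\emph{Step 3: $F=(\PP^1)^r$.} A reflection either acts on a single factor, or is a twisted transposition $(z_i,z_j)\mapsto(gz_j,g^{-1}z_i)$ with $g\in PGL_2$. Let $\Gamma_i\subset\Gamma$ consist of the elements acting only on the $i$-th factor. The subgroup $\prod\Gamma_i$ is normal, and the quotient of $F$ by it is again $(\PP^1)^r$. Passing to this quotient, we may assume that all $\Gamma_i$ are trivial and that $\Gamma$ is generated by twisted transpositions. For $r=2$ these are orthogonal reflections of the quadric surface, and Step 2 applies.

Let $r\ge3$. By transitivity we can choose generators whose pairs $\{i,j\}$ form a spanning tree, and untwist them by changing coordinates on the factors. Then $\Gamma$ is generated by the symmetric group $S_r$ and by elements $(g,g^{-1},1,\dots,1)$. Let $A\subset PGL_2$ be the finite group generated by the elements $g$ that occur. The commutator of $(g,g^{-1},1,\dots)$ and $(g',1,g'^{-1},\dots)$ lies in $\Gamma_1=1$, so $A$ is abelian. Hence $\Gamma$ is the kernel of the product homomorphism $A^r\rtimes S_r\to A$.

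Consider the finite morphism
$$
F/\Gamma\longrightarrow F/(A^r\rtimes S_r)={\rm Sym}^r(\PP^1/A)\cong\PP^r .
$$
Suppose an element of $A^r\rtimes S_r$ fixes a point whose coordinates all have trivial stabilizer in $A$. The product of its entries along each cycle is then trivial, so it belongs to $\Gamma$. Thus the morphism is unramified outside the hyperplanes of divisors passing through a branch point of $\PP^1\to\PP^1/A$. There are at most three such hyperplanes, and they are linearly independent, so we may take them to be coordinate hyperplanes. A connected finite unramified covering of a torus is an isogeny. The normal variety $F/\Gamma$ is the normalization of $\PP^r$ in such a covering, and so it is toric.
\end{proof}

\subsection{The saturation factor $k_G$}

\begin{prop}\label{free}
Suppose that $F$ has property {\rm (P)}, that $L$ is ample, and that $H$ acts trivially on $L|_F$. If $k$ is a positive multiple of the exponent of $W$, then the sections in $H^0(F,L^k)^\Gamma$ have no common zero.
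\end{prop}

\begin{proof}
Let $H_0$ be the identity component of $H^\Gamma$, let $M$ be its centralizer in $G$, and let $Y'$ be the component of $Y^{H_0}$ containing $F$. The Weyl group of $M$ contains $\Gamma$. The connected centre of $M$ is thus fixed by $\Gamma$ and equals $H_0$. So $M/H_0$ is semisimple. It acts on the flag manifold $Y'$ and on $L|_{Y'}$. Property (P) passes to $F\subset Y'$ by taking $H_0$-invariants. We replace $Y$ by $Y'$ and $G$ by the simply connected cover of $M/H_0$. This replaces $W$ by a subgroup and does not change $F$, $\Gamma$ or $L|_F$.

Now $\Gamma$ fixes no nonzero character of $H$. The character by which $H$ acts on a line bundle over $F$ is $\Gamma$-invariant. Hence $H$ acts trivially on the restriction to $F$ of every line bundle on $Y$.

Write $L=\bigotimes_i\psi_i^*L_i^{l_i}$ with $l_i>0$, where $\psi_i:Y\to Y_i$ are the maps in (F1) and $L_i$ is the ample generator of ${\rm Pic}(Y_i)$. Let $F_i$ be the component of $Y_i^H$ containing $\psi_i(F)$, and let $\Gamma_i\supset\Gamma$ be its stabilizer. Since $\psi_i$ is an equivariant submersion, $F_i$ has property (P). By Lemmas \ref{generated} and \ref{toric}, either $\Gamma_i$ acts trivially on the flag manifold $F_i$, or $F_i/\Gamma_i$ is a complete toric variety. In both cases every ample line bundle on $F_i/\Gamma_i$ is globally generated; for the toric case see \cite[\S3.4]{Fu}.

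An element of $\Gamma_i$ fixing a point of $F_i$ acts trivially on the fibre of $L_i^k$ there, since its order divides $k$. By Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN}, this implies that $L_i^k|_{F_i}$ is the pullback of a line bundle on $F_i/\Gamma_i$. That bundle is ample, because the quotient map is finite. So the sections in $H^0(F_i,L_i^k)^{\Gamma_i}$ have no common zero. Products of their pullbacks give the required sections on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}{\rm (b)}]
It remains to treat a compatible $\varphi$. Let $(\mu,\wt\mu)\in\mc D_{w,\wt w}$, use the notation of Section \ref{setup}, and put $k=k_G$. By Proposition \ref{free}, (F2) and (F3), there is a homogeneous polynomial $f$ of degree $k$ on $E$ with $f(uv)=f(v)\ne0$ for all $u\in\Gamma$. Hence $\sum_{u\in\Gamma}(uv)^{\otimes k}\ne0$. By (\ref{norm}) and Corollary \ref{closed}, $(k\mu,k\wt\mu)\in\mc C_{w,\wt w}$.
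\end{proof}

\section{Special cases and optimality}

\subsection{Cup products}

Theorem \ref{A} contains the theorem of Dimitrov and Roth. The derivation below does not use the PRV conjecture, on which the proof in \cite{Ts} depends.

Let $\wt G=G\times G$ and $\wt w=(w_1,w_2)$. Condition (i) reads $\Phi_w=\Phi_{w_1}\sqcup\Phi_{w_2}$. We have $\wt v=v_1\otimes v_2$, where $v_1,v_2$ have extreme weights $\nu_1,\nu_2$ and $\nu=\nu_1+\nu_2$. The stabilizer of $\CC v$ is $W_{\nu_1}\cap W_{\nu_2}$. It is generated by the reflections in the roots orthogonal to both weights, and the corresponding subgroups $SL_2$ fix $v_1$, $v_2$ and $\xi$. So $m=1$. Since $\mk h$ contains regular elements of $\mk g\oplus\mk g$, Corollary \ref{ray}(c) gives $\mc C_{w,\wt w}=\mc D_{w,\wt w}$.

\subsection{Exterior powers of the adjoint representation}

Tsanov obtained saturation factors $2$ and $3$ from symmetric powers of the adjoint representation \cite[\S3.4]{Ts}. To prove Theorem \ref{B}(c) we carry out a version of his construction relative to a Levi subgroup.

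\begin{lemma}\label{eigen}
Let $q>1$ be a prime power dividing $k_G$. There are a standard Levi subgroup $M$, an element $u$ of its Weyl group and a nonzero $h\in\mk h$, such that no root of $M$ vanishes at $h$ and $uh=\zeta h$, where the order of $\zeta$ is divisible by $q$.
\end{lemma}

\begin{proof}
We may assume that $G$ is simple. An element of order $q$ has an eigenvalue of order $q$, and some basic invariant is nonzero at the eigenvector. So $q$ divides one of the degrees of $W$.

A Coxeter element of an irreducible Weyl group has a regular eigenvector whose eigenvalue has order equal to the Coxeter number \cite{Ko,Sp}. It therefore suffices to find a connected subdiagram of the Dynkin diagram with Coxeter number divisible by $q$. In the classical types every degree is such a Coxeter number. For the exceptional types, the table lists the maximal prime powers dividing a degree, each with a suitable subdiagram when there is one.
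$$
\begin{array}{c|l}
G_2 & 2\ (G_2),\quad 3\ (G_2)\\
F_4 & 3\ (F_4),\quad 8\\
E_6 & 5\ (A_4),\quad 8\ (D_5),\quad 9\\
E_7,\ E_8 & 5\ (A_4),\quad 7\ (A_6),\quad 8\ (D_5),\quad 9\ (E_7)
\end{array}
$$
There remain $q=8$ for $F_4$ and $q=9$ for $E_6$. Whenever $q$ divides a degree, some $u\in W$ has an eigenvalue of order $q$ \cite[Theorem 3.4]{Sp}. In these two cases the $q$-th cyclotomic polynomial has degree equal to the rank. So $u$ is irreducible over $\mathbb Q$, and its eigenvectors lie in no rational hyperplane. We take $M=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}{\rm (c)}]
Let $q,M,u,h,\zeta$ be as in Lemma \ref{eigen}. We construct a compatible embedding, an admissible pair and $(\mu,\wt\mu)\in\mc D_{w,\wt w}$ such that $(k\mu,k\wt\mu)\in\mc C$ forces $q\mid k$.

Take $\iota={\rm ad}:\mk g\to\mk{sl}(\mk g)$, and let $\wt K$ preserve a $K$-invariant Hermitian form on $\mk g$. Put $\Psi=\Delta^+\setminus\Delta_M^+$. Choose a regular dominant $\tau$ that takes distinct values on distinct roots and is larger on every root of $\Psi$ than on every root of $M$. Complete $h=h_1$ to an orthogonal basis $h_1,\dots,h_\ell$ of $\mk h$. Order the basis of $\mk g$ formed by the $h_i$ and the root vectors by decreasing $\tau$-weight, with $h_1$ first among the $h_i$. The stabilizer $\wt B$ of the resulting flag defines a compatible embedding.

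Define $\wt w$ by letting $\wt w^{-1}\wt B$ be the flag obtained by moving $h$ just in front of the vectors $e_\alpha$, $\alpha\in\Delta_M^+$. The root vectors for $\Phi_{\wt w}$ are the elementary matrices sending $h$ to these $e_\alpha$. Since $[e_\alpha,h]=-\alpha(h)e_\alpha\ne0$, the pair $(w,\wt w)$ is admissible, where $w$ is the longest element of the Weyl group of $M$.

Let $\wt V(\wt\mu)=\Lambda^{|\Psi|+1}\mk g$ and $\mu=\sum_{\beta\in\Psi}\beta$. The weight $\mu$ is dominant and orthogonal to the roots of $M$, and $\Psi$ is the set of roots pairing positively with it. We have
$$
\wt v=\Big(\bigwedge_{\beta\in\Psi}e_\beta\Big)\wedge h,\qquad \nu=\mu,\qquad(\mu,\wt\mu)\in\mc D_{w,\wt w}.
$$
The derived group of $M$ fixes $\bigwedge_\Psi e_\beta$, so $\dot u\,\wt v=\zeta\wt v$. Hence $q$ divides $m$. By Corollary \ref{ray}(a), $(k\mu,k\wt\mu)\in\mc C_{w,\wt w}$ implies $q\mid k$.

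To reach the same conclusion for $\mc C$, we check that any admissible pair $(w',\wt w')$ with $(\mu,\wt\mu)\in\mc D_{w',\wt w'}$ gives the same line $\CC\wt v$. Its extreme vector is the wedge product of a set $I$ of $|\Psi|+1$ basis vectors, whose weights add up to some $\nu'\in W\mu$. There are $|\Psi|$ roots pairing positively with $\nu'$, and their sum is $\nu'$. Pairing both sums with $\nu'$ shows that $I$ contains all the corresponding root vectors. The remaining element of $I$ has weight zero, so it is some $h_i$.

If a basis vector outside $I$ precedes one in $I$, they determine a root in $\Phi_{\wt w'}$. By (i), this root restricts to a root of $G$. The restriction would be $0$ for $h_1$ and $h_i$ if $i\ne1$. It would be $2\beta$ for $e_\beta$ and $e_{-\beta}$ if $e_{-\beta}\in I$ with $\beta>0$. Hence $i=1$, and $\nu'$ pairs positively only with positive roots. So $\nu'=\mu$ and $I=\{h\}\cup\{e_\beta:\beta\in\Psi\}$, as required.

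This applies to every prime power dividing $k_G$, which proves the theorem.
\end{proof}

\end{document}
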